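# 3d mirrors of twisted $A_{2N}$ theories of class $\mathsf S$ on arbitrary Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quiver mirrors for the circle reduction of twisted $A_{2N}$ theories of class $\mathsf S$ have been proposed for spheres and tested at low rank. We extend them to surfaces of any genus, with any regular punctures and twist lines. Starting from four dimensional data of the trinions alone, we prove for every $N$ that the refined Higgs branch Hilbert series equals the Coulomb branch Hilbert series of the quiver. In general this series is not given by an index, because the gauge group is not completely Higgsed. We obtain it by computing the Hall–Littlewood chiral ring exactly, as a vector space graded by dimension, flavour and gaugino number. At genus zero this establishes the Hilbert series predicted by Kang, Lawrie, Lee, Sacchi and Song, and the $A_{2N}$ case of their conjecture that it differs from the Hall–Littlewood index.

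## 1 Introduction

Mirror symmetry [1] turns the Higgs branch of a 4d $\mathcal N=2$ theory, reduced on a circle, into the Coulomb branch of a 3d theory that is often Lagrangian. For untwisted theories of class $\mathsf S$ of type $A$ the mirrors are star-shaped quivers [2], whose legs are the $T_\rho(SU(n))$ theories of [3]. The basic test of such a mirror is to compare its monopole formula [4–6] with the Hilbert series of the 4d Higgs branch.

Beratto, Giacomelli, Mekareeya and Sacchi [7] proposed mirrors for twisted $A_{2N}$ theories on a sphere with two twisted punctures. They tested them for $N\le3$ against the identifications of Beem and Peelaers [8]. Kang, Lawrie, Lee, Sacchi and Song conjectured an extension to spheres with $2k$ twisted punctures [9, Conjecture 1.2].

For $k\geq2$, as at higher genus, the test is much harder. Part of the 4d gauge group survives on the Higgs branch [10], and the Hall–Littlewood (HL) index [11] receives fermionic contributions. The Hilbert series was therefore obtained in [9] in examples with a Lagrangian 3d reduction.

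Here we treat all cases together. Put $n=2N+1$. Consider a surface of genus $g$ with untwisted punctures $\rho_1,\dots,\rho_r$ and twisted punctures $\sigma_1,\dots,\sigma_{2k}$. We assume that the twist is non-trivial: either $k\ge1$, or a twist line wraps a handle. The quiver is built as follows.

1. Take the theories $T_{\rho_i}(SU(n))$ and $T_{\sigma_j}(USp'(2N))$ and gauge their common $USp(2N)$ flavour symmetry, as in [7].
2. Add $g$ hypermultiplets in the adjoint representation of $USp(2N)$.
3. Add $g+k-1$ hypermultiplets in $\mathfrak m=\mathfrak{sl}(n)/\mathfrak{sp}(2N)=\Lambda^2\mathbb C^{2N}\oplus\mathbb C^{2N}\oplus\mathbb C^{2N}$.

For $(g,k)=(0,1)$ this is the quiver of [7], and for $g=0$ it is that of [9].

A $USp(2N)$ flux is a sequence of integers $a_1\ge\dots\ge a_N\ge0$. We write
$$
|a|=\sum_i a_i,\qquad \lambda=(a_1,\dots,a_N,0,-a_N,\dots,-a_1),\qquad \delta(\lambda)=\sum_{i<j}(\lambda_i-\lambda_j),
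$$
and abbreviate the second expression to $(a,0,-a)$. If $m_j$ entries of $a$ are equal to $j$, we define two multisets of $N$ integers,
$$
\begin{aligned}
D_+(a)&=\{2,4,\dots,2m_0\}\sqcup\bigsqcup_{j\ge1}\{1,\dots,m_j\},\\
D_-(a)&=\{3,5,\dots,2m_0+1\}\sqcup\bigsqcup_{j\ge1}\{1,\dots,m_j\}.
\end{aligned}\tag{1.1}
$$
Let $\mathcal H_i$ be the part of the 4d HL chiral ring with $i$ gauginos, so that $\mathcal H_0$ is the Higgs branch chiral ring. Characters are refined by the flavour fugacities of the punctures. Moment maps and gauginos both have weight $t^2$.

**Main result.** *Given the four dimensional input of section 3.1, for all $N$, all $g$ and all punctures,*
$$
\boxed{\begin{aligned}
\mathcal Z(t,y):=\sum_i y^i\,\mathrm{ch}\,\mathcal H_i=\sum_a\ & t^{(2g+k-2)\delta(\lambda)}\prod_{d\in D_+(a)}\frac{(1+yt^{2d})^{g}}{1-t^{2d}}\prod_{d\in D_-(a)}(1+yt^{2d})^{g+k-1}\\
&\times\prod_{i=1}^r H_{\mathcal C}[T_{\rho_i}(SU(n))](\lambda)\prod_{j=1}^{2k}H_{\mathcal C}[T_{\sigma_j}(USp'(2N))](a).
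\end{aligned}}\tag{1.2}
$$
*At $y=0$ the right hand side is the Coulomb branch Hilbert series of the quiver above. The ring $\mathcal H_0$ has no nilpotent elements, so $\mathcal Z(t,0)$ is also the Hilbert series of the Higgs branch as a variety.*

The factors in the second line are the Hall–Littlewood expressions used in [7] and recalled in Appendix A. As usual we consider punctures for which the sum is a power series in $t$. The HL index is the value at $y=-1$.

The input concerns only trinions and the standard rules for gauging and closing punctures. If all twisted punctures are minimal, the only twisted input is that the trinion $[1^n],[2N]_t,[2N]_t$ is two copies of $D_2[SU(2N+1)]$ [8]. Our result is a statement about chiral rings, and we do not claim a proof of the full infrared duality.

The method is to replace each Hall–Littlewood function by a module over the ring generated by the moment map. Several ingredients have precedents.

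- The orthogonality of these modules is a variant of a result of Bezrukavnikov for the nilpotent cone [12].
- Filtering by magnetic flux is the approach of Braverman, Finkelberg and Nakajima [13, 14]. The untwisted case of section 3 is an algebraic counterpart of [14, 15].
- A decomposition in a similar spirit was used for the commuting stack in [16].
- The factorisation that follows from section 3.2 is expected from brane systems with ON planes [17, 18]. Related mirror pairs are derived in field theory in [19].

On the 4d side, higher genus computations have been carried out for type $A_1$, both for the Higgs branch [20] and for the genus two HL ring [21]. To our knowledge (1.2) is new, as is its untwisted analogue (4.3) at general rank and genus.

Section 2 compares (1.2) with independent computations. Section 3 determines the module structure of the trinions, and section 4 glues them and proves the main result. Open questions are listed in section 5. Appendix A proves the properties of the modules that we use.

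## 2 Two examples

### 2.1 A sphere with four minimal twisted punctures

This is the $\widehat D_4(SU(2N+1))$ theory, in which four copies of $D_2[SU(2N+1)]$ are gauged together [9]. Each puncture contributes $t^{|a|}$. For $N=1$, formula (1.2) gives
$$
\mathcal Z_1=\frac{1+yt^6}{1-t^4}+\frac{t^4(1+yt^2)}{(1-t^2)(1-t^4)} .
$$
Hence
$$
\mathcal Z_1(t,-1)=\frac{1+t^4-t^6}{1-t^4},\qquad \mathcal Z_1(t,0)=\frac{1-t^2+t^4}{(1-t^2)(1-t^4)}.
$$
These are the HL index and the Hilbert series found by two separate computations in [9, (2.4), (2.5)].

For general $N$ the summand factorises over the multiplicities $m_j$. The $q$-binomial theorem then gives
$$
\sum_{N\ge0}p^N\mathcal Z_N=\prod_{s\ge0}\frac{1+pyt^{4s+6}}{1-pt^{4s}}\prod_{j\ge1,\ s\ge0}\frac{1+pyt^{4j+2s+2}}{1-pt^{4j+2s}} .
$$
As a bigraded vector space, the HL ring is therefore the $N$-th graded symmetric power of the one for $N=1$.

### 2.2 A torus with a twist line and the puncture $[2N,1]$

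This is the $SU(2N+1)$ gauge theory with one symmetric and one antisymmetric hypermultiplet. Here $g=1$ and $k=0$. For $N=1$, with $z$ the fugacity of the puncture,
$$
\mathcal Z=\sum_{a\ge0}\sum_{s\in\mathbb Z}\frac{z^s\,t^{|s|+|s-a|+|s+a|}}{1-t^2}\prod_{d\in D_+(a)}\frac{1+yt^{2d}}{1-t^{2d}}
=1+2t^2+2(z+z^{-1})t^3+(5+2y)t^4+\dots
$$

This can be checked by hand. Call the $SU(3)$ matter fields $S,\tilde S$ and $A,\tilde A$. The quadratic invariants are $\mathrm{tr}\,S\tilde S$ and $\mathrm{tr}\,A\tilde A$. The cubic ones are $S^3$, $SA^2$ and their conjugates. There are seven quartic invariants, since
$$\mathrm{Sym}^2(\mathbf 6+\bar{\mathbf 3})=\mathbf{15}'+\mathbf{15}+2\cdot\bar{\mathbf 6}+\mathbf 3 .$$

The gaugino can be contracted with the four adjoints $S\tilde S$, $A\tilde A$, $S\tilde A$ and $A\tilde S$. Replacing it by the moment map gives two independent relations from the first two. It gives zero for the last two, by transposition. So $\mathcal H_0$ and $\mathcal H_1$ have dimensions $5$ and $2$ at order $t^4$. The index sees only their difference.

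## 3 Twisted and untwisted $A_{2N}$ trinions

### 3.1 The four dimensional input

Let $G=SL(n,\mathbb C)$ and $Sp=Sp(2N,\mathbb C)$. Let $K$ be one of these groups, with Lie algebra $\mathfrak k$, Cartan subalgebra $\mathfrak t$ and Weyl group $W$.

A full puncture with flavour group $K$ makes a chiral ring into a graded $K$-equivariant module over $\mathbb C[\mathfrak k]$, through the moment map. We call such an object simply a *module*. Its *types* are the highest weights $\nu$ of the irreducible representations $V_\nu$ that it contains.

For a dominant weight $\lambda$, let $A_\lambda=\mathbb C[\mathfrak t]^{W_\lambda}$ be the ring of Casimirs of the subgroup that commutes with $\lambda$. Its Hilbert series is the dressing factor $P_K(\lambda)$. Appendix A defines a module $M_\lambda$ that is free over $A_\lambda$ and has character $P_K(\lambda)\psi^K_\lambda$, where $\psi^K_\lambda$ is the Hall–Littlewood function. Its properties are labelled (M1)–(M6) there.

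Charge conjugation sends a weight $\lambda$ of $G$ to its dual $\lambda^*$. The self-dual weights are the $\lambda=(a,0,-a)$, and for these charge conjugation acts on $A_\lambda$. Let $p_d^{(j)}$ be the $d$-th power sum of the eigenvalues in the block where $\lambda_i=j$. The action is
$$p_d^{(j)}\mapsto(-1)^dp_d^{(-j)}.$$
Eliminate $p_1^{(0)}$ by the trace condition. Then $A_\lambda$ is freely generated by even elements of polynomial degrees $D_+(a)$ and odd elements of polynomial degrees $D_-(a)$. The quotient
$$
B_a=A_\lambda/(\text{odd generators})
$$
is the restriction to eigenvalues $(\phi,0,-\phi)$. It is the Casimir ring of $Sp$ at the weight $a$.

Let $R$ be the Higgs branch chiral ring of a trinion with three full punctures. The first is untwisted, with moment map $\mu$. The other two have flavour group $K$. We treat two cases in parallel:

| | $K$ | weights $\lambda$ | $B$ | $d_\lambda$ |
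|---|---|---|---|---|
| untwisted ($T_n$) | $G$ | all, with $a=\lambda$ | $A_\lambda$ | $-\delta(\lambda)$ |
| twisted | $Sp$ | $(a,0,-a)$ | $B_a$ | $2\lvert a\rvert$ |

We write $\kappa$ for the closure of the last two punctures by principal nilpotent elements. Our input is the following.

**(I1)** Closing one puncture of $T_n$ gives the cylinder $T^*G$, which is the unit for gluing. Closing two gives $\kappa R=\mathbb C[G\times\Sigma]$, with $\Sigma$ the Kostant slice. In the twisted case $\kappa R=\mathbb C[\overline{\mathcal O}\times\overline{\mathcal O}]$ with $\mu=X+Y$. Here $\overline{\mathcal O}=\{X\in\mathfrak{sl}(n):X^2=0\}$ is the Higgs branch of $D_2[SU(2N+1)]$.

**(I2)** The Hilbert series of $R$ is the HL index of the trinion,
$$
\mathrm{ch}\,R=\sum_a t^{\delta(\lambda)}P_K(a)\,\psi^G_\lambda(x)\,\psi^K_a(x')\,\psi^K_a(x''). \tag{3.1}
$$

**(I3)** $R$ is an integral domain, and the Casimirs of each of the last two moment maps are algebraically independent.

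**(I4)** The HL ring of a trinion is its Higgs branch ring. After gauging, the HL ring is the gauge invariant homology of the differential that sends each gaugino to its moment map [11, 22]. Smaller punctures are obtained by restriction to Slodowy slices [23].

For $T_n$, (I1)–(I3) are established properties of the Moore–Tachikawa varieties [6, 13, 14, 23]. For the twisted trinion, (I1) and (I2) are taken from [8]. Its property (I3) is the usual expectation for a Higgs branch with full punctures, and we assume it. The twisted cases of (I2) and (I3) are used only when some twisted puncture is not minimal.

We order the dominant weights of $G$ by increasing norm, break ties arbitrarily, and denote this total order by $\prec$. It refines the dominance order $<$. A prefactor $t^d$ on a module denotes a shift of grading.

### 3.2 Two copies of $D_2[SU(2N+1)]$, and the untwisted cap

We show from (I1) alone that $\kappa R$ has an increasing exhaustive filtration by submodules $F_\lambda$, with
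$$
F_\lambda/F_{\prec\lambda}\cong t^{d_\lambda}\,M_\lambda\otimes_{A_\lambda}B . \tag{3.2}
$$
In the twisted case the quotient is zero unless $\lambda$ is self-dual.

#### The generic fibre of the moment map

Take $\Sigma$ to be the set of companion matrices. A point of $\Sigma$ is then multiplication by $u$ on $\mathbb C[u]/\chi(u)$, where $\chi$ is its characteristic polynomial. Suppose that $\chi$ has distinct roots.

In the untwisted case,
$$G\times\Sigma=\{(\mu,v):\det(v,\mu v,\dots,\mu^{n-1}v)=1\}.$$
For $\mu\in\Sigma$ the vector $v$ is a polynomial $w(u)$ of degree less than $n$. Its values $w_i$ at the roots $\phi_i$ are constrained only by $\prod_i w_i=1$.

In the twisted case, $X^2=Y^2=0$ implies that odd powers of $\mu$ are traceless. The roots are therefore $0,\pm\phi_1,\dots,\pm\phi_N$. In terms of $Z=X-Y$, the defining equations are
$$Z\mu+\mu Z=0,\qquad Z^2=-\mu^2.$$
The first gives $(Zp)(u)=z(u)p(-u)$ for some polynomial $z$. The second gives $z(u)z(-u)=-u^2$ modulo $\chi$. Thus $z(u)=u\,w(u)$, where $\deg w<2N$ and $w(\pm\phi_i)=w_i^{\pm1}$, with arbitrary $w_i\in\mathbb C^*$.

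In both cases the functions on the fibre are Laurent polynomials in the $w_i$, and the constraints show that the $w_i$ have degree zero. The monomials have distinct weights under the torus that centralises $\mu$. All weights occur in the untwisted case. In the twisted case the weights are $(b,0,-b)$ with $b\in\mathbb Z^N$. We write $w^\nu$ for the monomial of weight $\nu$.

Define $F_\lambda$ to consist of the functions whose weights, on every fibre over a regular semisimple $\mu$, are Weyl conjugate to dominant weights $\preceq\lambda$. These fibres are dense, since the variety is irreducible.

#### The poles of the leading coefficient

Restrict $f\in F_\lambda$ to $\mu\in\Sigma$, and let $f_\lambda(\phi)$ be the coefficient of $w^\lambda$. It can have poles only on the walls $\epsilon=0$ where roots collide:

| | $\epsilon$ | $\xi$ | $\ell$ |
|---|---|---|---|
| untwisted, $i<j$ | $\phi_i-\phi_j$ | $w_i/w_j$ | $\lambda_i-\lambda_j$ |
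| twisted, $i<j$ | $\phi_i\mp\phi_j$ | $w_iw_j^{\mp1}$ | $a_i\mp a_j$ |
| twisted | $\phi_i$ | $w_i^2$ | $a_i$ |

The coefficients of $w(u)$ are recovered from its values by interpolation. Near a generic point of a wall they are therefore polynomials, with regular coefficients, in the $w_i^{\pm1}$ and the divided difference $(\xi-1)/\epsilon$. The same holds for $f$, and for the part $f'$ of $f$ made of the monomials $w^\lambda\xi^j$.

It follows that if $f'$ has a pole of order $p$ in $\epsilon$, the coefficient of $\epsilon^{-p}$ is divisible by $(\xi-1)^p$. On the other hand, all weights of $f'$ have norm at most that of $\lambda$. They lie between $\lambda$ and its reflection in the wall, so $j$ takes at most $\ell+1$ consecutive values. Hence $p\le\ell$.

Let $c_\lambda=\prod\epsilon^{\ell}$, with the product over all walls. Then $c_\lambda f_\lambda$ has no poles. Both factors are invariant under the stabiliser of $a$ in the Weyl group of $K$, so
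$$
c_\lambda f_\lambda\in B. \tag{3.3}
$$
The polynomial degree of $c_\lambda$ is $\delta(\lambda)$ in the untwisted case and $\frac12\delta(\lambda)-|a|$ in the twisted case.

#### The quotients

By (M5), $M_\lambda\otimes_{A_\lambda}B$ is the space of sections of a line bundle $\mathcal O(\lambda)$ on a variety $\mathcal Y$. A point of $\mathcal Y$ is a matrix $\mu$ with an invariant partial flag of type $\lambda$, whose block eigenvalues lie in $\mathrm{Spec}\,B$.

For regular semisimple $\mu$, the flag singles out a weight conjugate to $\lambda$. The functions of that weight on the fibre form an equivariant line bundle. The centraliser of $\mu$ acts on it by the same character as on $\mathcal O(\lambda)$.

The slice $\Sigma$ lifts to a copy of $\mathrm{Spec}\,B$ in $\mathcal Y$ that meets each regular orbit once. We can therefore identify the two bundles over the regular semisimple locus by sending $w^\lambda/c_\lambda$ to the generator of $\mathcal O(\lambda)$ along the slice.

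In this way $f\in F_\lambda$ defines a rational section of $\mathcal O(\lambda)$, which vanishes precisely when $f\in F_{\prec\lambda}$. Applying (3.3) to all $G$-translates of $f$ shows that this section has no pole where $\mu$ is regular. By (M5) it extends to all of $\mathcal Y$.

The generator along the slice has degree $-\delta(\lambda)$, by (M4), while $w^\lambda/c_\lambda$ has degree $-2\deg c_\lambda$. Since $\delta(\lambda)-2\deg c_\lambda=d_\lambda$, we obtain an injection of the left hand side of (3.2) into the right hand side.

The right hand side is generated by its lowest component $V_\lambda$, by (M3). For surjectivity it thus suffices to find one element of $F_\lambda\setminus F_{\prec\lambda}$ of degree $d_\lambda$.

- In the untwisted case $v$ has degree $1-n$. The components of $v\wedge\mu v\wedge\dots\wedge\mu^{s-1}v$ have degree $-s(n-s)$, and their weights form the Weyl orbit of a fundamental weight. Take a product of highest weight components, one for each fundamental weight in $\lambda$.
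- In the twisted case $Z$ is antidiagonal in an eigenbasis of $\mu$. Its $s\times s$ minors have degree $2s$, and their weights have $b$ in the convex hull of the Weyl orbit of $(1^s,0^{N-s})$. Take a product of highest weight minors, one for each column of the partition $a$.

Each product lies in $F_\lambda$ and has degree $d_\lambda$. Over a regular diagonal $\mu$, ordered as $(\phi,0,-\phi)$ in the twisted case, it is a non-zero multiple of $w^\lambda$. This proves (3.2).

Taking characters in the twisted case gives, for every $N$,
$$
\big(H_{\mathcal H}[D_2[SU(2N+1)]]\big)^2=\sum_a t^{2|a|}P_{Sp}(a)\,\psi^G_{(a,0,-a)}.
$$
This is the identity tested for $N\le3$ in [7, section 5.2].

By (M2) and (M3), $F_\lambda$ is also the submodule generated by the isotypic components of types $\preceq\lambda$. We use this description next.

### 3.3 Trinions with three full punctures

Let $F_\lambda R$ be the $\mathbb C[\mathfrak{sl}(n)]$-submodule generated by the components of type $\preceq\lambda$ under the first puncture. We show that
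$$
F_\lambda R/F_{\prec\lambda}R\cong L_\lambda:=t^{\delta(\lambda)}\,M_\lambda\otimes_{A_\lambda}\big(M_a\otimes_BM_a\big), \tag{3.4}
$$
where $M_a$ is the module for $K$. In the twisted case the quotient is zero unless $\lambda$ is self-dual. In that case $B$ may also act on each $M_a$ through a graded automorphism, which will play no role.

We argue by induction on $\lambda$. Put
$$R'=R/F_{\prec\lambda}R,\qquad E=\mathrm{Hom}_G(V_\lambda,R').$$
The character of $R'$ is the part of (3.1) with weights $\succeq\lambda$. By (M2), only the term $\lambda$ contains $V_\lambda$. If there is no such term, the quotient in (3.4) vanishes. Otherwise
$$
\mathrm{ch}\,E=t^{\delta(\lambda)}P_K(a)\,\psi_a^K\psi_a^K .
$$
By (M3), $E=\mathrm{Hom}(M_\lambda,R')$, so $A_\lambda$ acts on $E$. Since $\kappa$ is exact, (3.2) gives $\kappa E=t^{d_\lambda}B$.

#### Closing the punctures loses no submodule

A module is killed by $\kappa$ exactly when it is supported on the locus where one of the last two moment maps is not regular. The domain $R$ has no non-zero submodule supported there. By induction and (M5), the local cohomology of $F_{\prec\lambda}R$ along this locus vanishes in degrees $0$ and $1$. The long exact sequence shows that $\kappa$ kills no non-zero submodule of $R'$, and hence none of $E$.

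A non-zero Casimir of one of the last two moment maps restricts to a non-zero $G$-invariant element of $\kappa R$, by (I3). By (3.2) at $\lambda=0$, this element is a polynomial in the Casimirs of $\mu$. It therefore acts injectively on $\kappa E=t^{d_\lambda}B$. Its kernel on $E$ is killed by $\kappa$, so it acts injectively on $E$ as well.

#### The lowest component

By (M2) and (M3), the space
$$
E_0=\mathrm{Hom}_{K\times K}(V_a\otimes V_a,E)=\mathrm{Hom}(M_a\otimes M_a,E)
$$
has character $t^{\delta(\lambda)}P_K(a)$. By (M4), $\kappa(M_a\otimes M_a)=t^{d_\lambda-\delta(\lambda)}B\otimes B$. Define an $A_\lambda$-linear map
$$\pi:E_0\to B,\qquad \pi(e)=(\kappa e)(1\otimes1).$$

Suppose that $\pi(e)=0$, and invert the discriminants of the last two moment maps. By (M4), the kernel of $e$ is then stable under $B\otimes B$. Its restriction to the slices contains $1\otimes1$, so it is the whole module. Since the discriminants act injectively on $E$, we get $e=0$.

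Thus $\pi$ is injective. Comparing characters shows that it is bijective.

#### The quotients

The two further copies of $B$ that act on $E_0\cong B$ commute with $A_\lambda$. They therefore act through graded ring homomorphisms $\beta',\beta'':B\to B$. These are injective on the Casimirs of $K$. Since $B$ is a domain integral over those Casimirs, they are injective. They are then bijective, because the graded pieces of $B$ are finite dimensional.

Use $\beta'$ and $\beta''$ to form the tensor products in (3.4). The element $\pi^{-1}(1)$ then defines a map $L_\lambda\to R'$. Applying $\kappa$ to this map gives the injection (3.2). Its kernel is thus supported on the non-regular locus, and vanishes by (M5).

Finally, $L_\lambda$ is generated by its component of type $\lambda$, whose multiplicity space has the same character as $E$. The image is therefore exactly $F_\lambda R/F_{\prec\lambda}R$.

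For $T_n$ we must still show that $\beta'=\beta''=1$. Close the third puncture and glue the second to $M_\lambda$. By (3.4) and (M6) the result is $M_\lambda$, on which an endomorphism $c\in A_\lambda$ of the glued module acts as $\beta'(c)$. By (I1) this operation is isomorphic to the identity. So an automorphism of $M_\lambda$ conjugates $c$ into $\beta'(c)$. Since $\mathrm{End}\,M_\lambda=A_\lambda$ is commutative, $\beta'=1$. The same argument applies to $\beta''$.

## 4 Twisted $A_{2N}$ theories on a general surface

We first take all punctures to be full. We may assume $r\ge1$, since an extra puncture can be inserted on a tube and closed at the end, by (I1).

Choose a duality frame in which the twisted punctures are paired in $k$ twisted trinions and any remaining twist line wraps a tube. All gauge groups are then $SU(n)$. The frame is a connected graph with $g$ loops, $k$ twisted vertices and $2g-2+r+k$ untwisted vertices. The total number of vertices is
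$$V=2g-2+r+2k,$$
and there are $V-1+g$ edges. By (I4), $\mathcal H_\bullet$ is the homology of the Koszul complex
$$
\Big(\bigotimes_{\text{vertices }v}R_v\otimes\bigotimes_{\text{edges}}\Lambda^\bullet\mathfrak{sl}(n)\Big)^{\prod_{\text{edges}}G}. \tag{4.1}
$$
An edge that carries a twist line is glued with charge conjugation. If all twisted punctures are minimal, we put $\kappa R$ directly at the twisted vertices and use (3.2) in place of (3.4).

### 4.1 The contribution of one flux

Filter each $R_v$ as in (3.4). The graded pieces of (4.1) are labelled by one weight $\lambda_v$ for each vertex. We order these labels compatibly with $\prec$ at every vertex, and so that each has finitely many predecessors.

Let $\mathcal A$ be the tensor product of the rings $A_{\lambda_v}$ over all ends of edges. Up to a shift of grading, a graded piece is
$$
U\otimes_{\mathcal A}\bigotimes_{\text{edges }(v,v')}M_{\lambda_v}\circ M_{\lambda_{v'}} .
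$$
Here $\circ$ is the gluing complex of Appendix A.3. The factor $U$ collects the modules of the unglued punctures. It is free over $\bigotimes_vB_v$, where $B_v$ is the ring $B$ of the vertex $v$.

By (M1) the second factor is a bounded complex of free $\mathcal A$-modules. By (M6) it is acyclic unless the weights agree across ordinary edges and are dual across twisted edges. Since the twist is non-trivial, this forces all $\lambda_v$ to equal a single self-dual weight $\lambda=(a,0,-a)$.

In that case (M6) says that each edge complex is a free resolution of the diagonal in $A_\lambda\otimes A_\lambda$. For a twisted edge, the diagonal is composed with charge conjugation. We may replace each of these resolutions by the Koszul complex of the elements
$$
c^{(v)}\mp c^{(v')},
$$
where $c$ runs over the generators of $A_\lambda$. The plus sign occurs only for an odd generator on a twisted edge.

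These elements are linear forms in the generators of $\bigotimes_vB_v$. The homology is therefore the quotient of $U$ by them, tensored with the exterior algebra on the linear relations among them. There are two cases.

- An even generator is present at every vertex. The linear forms are given by the boundary map of the graph. One copy of the generator survives, and there are $g$ relations.
- An odd generator is present only at the $V-k$ untwisted vertices. The linear forms identify all its copies up to sign. They also set it to zero, either at a twisted vertex or around a loop with an odd number of twisted edges. No copy survives, and there are $(V-1+g)-(V-k)=g+k-1$ relations.

The homology of the piece with flux $a$ is thus
$$
t^{V\delta(\lambda)}\,\big(M_\lambda\otimes_{A_\lambda}B_a\big)^{\otimes r}\otimes M_a^{\otimes2k}\otimes_{\mathbb C}\Lambda_a , \tag{4.2}
$$
where the unmarked tensor products are over $B_a$. The exterior algebra $\Lambda_a$ has $g$ generators of weight $yt^{2d}$ for each $d\in D_+(a)$, and $g+k-1$ such generators for each $d\in D_-(a)$.

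### 4.2 Different fluxes do not cancel

We now show that all connecting homomorphisms of the filtration vanish. Let $\Delta$ be the discriminant of the moment map $\mu$ of the first untwisted puncture. With respect to that puncture, the module (4.2) has two properties.

1. Multiplication by $\Delta$ is injective. Indeed, (4.2) is free over $B_a$, and $\Delta\neq0$ in $B_a$ because a generic $(\phi,0,-\phi)$ has distinct entries.
2. Over regular diagonal $\mu$, the maximal torus acts only with weights in the Weyl orbit of $\lambda$, by (M4).

Suppose inductively that the homology of the subcomplex preceding flux $a$ is an iterated extension of the modules (4.2) for earlier fluxes. The connecting homomorphism maps (4.2) to this homology, and it is a map of modules.

By the second property, its source and target have no weight in common over regular diagonal $\mu$. By equivariance it vanishes wherever $\Delta\ne0$. Every element of its image is therefore killed by a power of $\Delta$. By the first property, the image is zero.

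Hence $\mathcal H_\bullet$ has a filtration whose quotients are exactly the modules (4.2).

Restriction to Slodowy slices is exact, so we may now close the punctures in each quotient. By Appendix A.1, each untwisted puncture absorbs a factor $t^{\delta(\lambda)}$ and gives $H_{\mathcal C}[T_\rho(SU(n))]$. Each twisted puncture absorbs $t^{\delta(\lambda)/2}$ and gives $H_{\mathcal C}[T_\sigma(USp'(2N))]$. What remains is the character of $B_a\otimes\Lambda_a$, multiplied by
$$t^{(V-r-k)\delta(\lambda)}=t^{(2g+k-2)\delta(\lambda)}.$$
This proves (1.2).

#### Absence of nilpotent elements

Take all punctures full again. The argument for the first property shows that $\mathcal H_0$ embeds in its localisation at the discriminants of all the moment maps.

On this locus an untwisted trinion is smooth over the variety of triples of matrices with equal characteristic polynomials. A twisted trinion is smooth over the variety of matrices with symmetric spectrum. By equivariance both statements can be checked after applying $\kappa$, where the maps are the torus fibrations of section 3.2.

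In the product of these base varieties, the F-terms leave one regular semisimple matrix for each edge and each untwisted puncture. The only remaining conditions are linear equations on the coefficients of their characteristic polynomials. This defines a smooth scheme, so the full F-term scheme is smooth on this locus. Hence $\mathcal H_0$ is reduced. It stays reduced when punctures are closed, because Slodowy slices are transverse to the orbits.

### 4.3 Comparison with the mirror theory

#### The Coulomb branch Hilbert series

In the monopole formula, a hypermultiplet contributes $t$ to the power $\sum_\omega|\omega(a)|$, where $\omega$ runs over its weights. This sum is $2\delta(\lambda)$ for $\mathfrak{sl}(n)$. For the adjoint of $USp(2N)$ it is
$$2\sum_i(2N+2-2i)a_i=\delta(\lambda).$$
It is therefore also $\delta(\lambda)$ for $\mathfrak m$. The vector multiplet contributes $t^{-\delta(\lambda)}$.

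The central node of the quiver thus has weight $t^{(2g+k-2)\delta(\lambda)}P_{Sp}(a)$. This is (1.2) at $y=0$, and completes the proof of the main result.

#### The Higgs branch dimension

The monopole formula sees only the total number $2g+k-1$ of hypermultiplets of the two kinds. We fix the split by a dimension count. Assuming that the central node is completely Higgsed, the quaternionic dimension of the Higgs branch of the quiver is
$$
\sum_{\text{legs}}\dim_{\mathbb H}(\text{Higgs branch of the leg})+(g-1)(n^2-1)+k\dim\mathfrak m .
$$
An $SU(n)$ gauging removes two full legs, of total dimension $n^2-n$. It also raises the sum of $g-1$ over connected components by one. The expression therefore grows by $n-1$, exactly as the rank of the 4d theory does. No other split agrees with this count, since $\dim\mathfrak m\ne\dim\mathfrak{sp}(2N)$.

#### The Hall–Littlewood index

For $(g,k)=(0,1)$ the algebra $\Lambda_a$ is trivial, and the HL index equals the Hilbert series. In every other case $\mathcal H_1\ne0$. Moreover each $\mathcal H_i$ with $i\geq2$ starts at a strictly higher order in $t$, because the generators of $\Lambda_a$ have positive degree.

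The index therefore falls below the Hilbert series at the lowest order of $\mathcal H_1$. For $g=0$ this proves [9, Conjecture 1.1] in type $A_{2N}$.

#### Untwisted theories

If there is no twist, the same proof applies for any $n$, odd or even. Every dominant weight $\lambda$ survives, and every generator of $A_\lambda$ behaves as an even one. With $d$ running over the degrees of these generators,
$$
\mathcal Z(t,y)=\sum_\lambda t^{(2g-2)\delta(\lambda)}\prod_d\frac{(1+yt^{2d})^g}{1-t^{2d}}\prod_iH_{\mathcal C}[T_{\rho_i}(SU(n))](\lambda). \tag{4.3}
$$
At $y=0$ this is the monopole formula for the quiver of [2] with $g$ adjoint hypermultiplets. For $n=2$ without punctures it sums to
$$\frac{1+t^{2g}}{(1-t^4)(1-t^{2g-2})},$$
in agreement with [20].

## 5 Conclusion

We have extended the mirrors of [7, 9] to arbitrary surfaces, and derived their Coulomb branch Hilbert series from four dimensions for every $N$. The derivation also explains the matter at the central node. Its multiplicities $g$ and $g+k-1$ are the numbers of redundant F-terms for the even and odd Casimirs. The same numbers count the fermionic generators in each flux sector of the HL ring.

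Several questions remain. We have not identified the product or the Poisson bracket of $\mathcal H_0$ with those of the Coulomb branch. For non-minimal twisted punctures it would be desirable to construct the trinion ring directly, so that (I2) and (I3) become theorems. Finally, section 4 uses little beyond (3.4), and we expect it to extend to the other twisted types.

## A The $T_\rho$ theories and their flux modules

### A.1 The Hall–Littlewood formula

For a dominant weight $\lambda$ of $K$, let
$$
\psi^K_\lambda(x)=\sum_{w\in W}w\left[\frac{x^\lambda}{\prod_{\alpha>0}(1-x^{-\alpha})(1-t^2x^{\alpha})}\right].
$$
This is $\mathrm{PE}[t^2\chi_{\rm adj}]$ times a Laurent polynomial. The formulae of [5] and [7, Appendix A] read
$$
H_{\mathcal C}[T(SU(n))](\lambda)=t^{\delta(\lambda)}\psi^G_\lambda,\qquad H_{\mathcal C}[T(USp'(2N))](a)=t^{\delta(\lambda)/2}\psi^{Sp}_a .
$$
For a general partition, one replaces $\mathrm{PE}[t^2\chi_{\rm adj}]$ by the Hilbert series of the Slodowy slice $\mathcal S_\rho$. In the Laurent polynomial one replaces $x$ by $xt^{h}$, where $h$ is the Cartan element of the $\mathfrak{sl}(2)$ triple. In particular $H_{\mathcal C}[T_{[2N]}(USp'(2N))]=t^{|a|}$. When the quiver for $T_\sigma(USp'(2N))$ is bad, we follow [7] and take this as the definition of its series.

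Restriction of modules to $\mathcal S_\rho$ is exact, because $K\times\mathcal S_\rho\to\mathfrak k$ is smooth. On a free module $\mathbb C[\mathfrak k]\otimes V$ it changes the character by the substitution just described. By taking a finite free resolution, the same holds for any finitely generated module. For the principal slice, the image of $K\times\mathcal S_\rho$ is the regular locus.

### A.2 The modules $M_\lambda$

Let $P$ be the parabolic subgroup for which the line bundle $\mathcal O(\lambda)$ on $K/P$ is ample, with sections $V_\lambda$. We take its nilradical $\mathfrak n$ to consist of negative roots. Define
$$
\widetilde{\mathfrak k}_\lambda=K\times^P\mathfrak p\ \subset\ \mathfrak k\times K/P,\qquad M_\lambda=\Gamma(\widetilde{\mathfrak k}_\lambda,\mathcal O(\lambda)).
$$
The Casimirs of the Levi component define a flat map $\widetilde{\mathfrak k}_\lambda\to\mathrm{Spec}\,A_\lambda$ with irreducible fibres. Over the regular locus, $\widetilde{\mathfrak k}_\lambda$ is the fibre product of $\mathfrak k$ and $\mathfrak t/W_\lambda$ over $\mathfrak t/W$. These are standard properties of the Grothendieck resolution.

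**(M1)** *The bundle $\mathcal O(\lambda)$ has no higher cohomology on $\widetilde{\mathfrak k}_\lambda$. The module $M_\lambda$ is free over $A_\lambda$, with character $P_K(\lambda)\psi_\lambda^K$.*

The fibre over $0\in\mathrm{Spec}\,A_\lambda$ has rational singularities, and is resolved by the cotangent bundle of the full flag variety. There $\mathcal O(\lambda)$ has no higher cohomology, by Broer's theorem for dominant weights [24]. Its sections have character $\psi^K_\lambda$, by the fixed point formula. Flatness and the graded Nakayama lemma give the claim.

**(M2)** *All types of $M_\lambda$ are $\ge\lambda$, and $\mathrm{Hom}_K(V_\lambda,M_\lambda)=A_\lambda$.*

Frobenius reciprocity gives
$$\mathrm{Hom}_K(V_\nu,M_\lambda)=\mathrm{Hom}_P(V_\nu,\mathbb C_\lambda\otimes\mathbb C[\mathfrak p]).$$
All weights of the target are $\ge\lambda$, so a non-zero map requires $\nu\ge\lambda$. For $\nu=\lambda$ the image has the single weight $\lambda$. It therefore lies in $\mathbb C_\lambda\otimes\mathbb C[\mathfrak p]^P=\mathbb C_\lambda\otimes A_\lambda$.

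**(M3)** *The cone of $\mathbb C[\mathfrak k]\otimes V_\lambda\to M_\lambda$ is built by shifts and extensions from modules $\mathbb C[\mathfrak k]\otimes V_\nu$ with $\nu<\lambda$. Consequently*
$$\mathrm{Hom}(M_\lambda,M)=\mathrm{Hom}_K(V_\lambda,M)$$
*whenever $M$ has no type $<\lambda$. In particular $V_\lambda$ generates $M_\lambda$, and $\mathrm{End}\,M_\lambda=A_\lambda$.*

The Koszul resolution of $\widetilde{\mathfrak k}_\lambda$ in $\mathfrak k\times K/P$ builds $M_\lambda$ from the complexes
$$\mathbb C[\mathfrak k]\otimes R\Gamma(K/P,\Lambda^i\mathfrak n\otimes\mathcal O(\lambda)).$$
The term $i=0$ is $\mathbb C[\mathfrak k]\otimes V_\lambda$.

Let $\varrho$ be the Weyl vector. By Bott's theorem, the types in the other terms have the form
$$\nu=w\lambda+w(\varrho-\gamma)-\varrho,$$
where $\gamma$ is a non-empty sum of distinct positive roots outside the Levi subgroup. Since $\varrho-\gamma$ is a weight of $V_\varrho$, we have $\nu\le\lambda$. Equality requires $w\in W_\lambda$ and $\gamma=\varrho-w^{-1}\varrho$. This would make $\gamma$ orthogonal to $\lambda$, which it is not.

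The formula for $\mathrm{Hom}$ follows because the modules $\mathbb C[\mathfrak k]\otimes V_\nu$ are projective. Applying it to $M=M_\lambda/\mathbb C[\mathfrak k]V_\lambda$ and to $M=M_\lambda$ gives the last two statements.

**(M4)** *The restriction of $M_\lambda$ to the principal slice is $t^{-\langle\lambda,2\varrho^\vee\rangle}A_\lambda$. Over regular diagonal matrices, $M_\lambda$ is a sum of line bundles, one for each weight in $W\lambda$. After the discriminant is inverted, every submodule is stable under $A_\lambda$, and similarly for $M_\lambda\otimes M_\lambda$.*

The preimage of the slice in $\widetilde{\mathfrak k}_\lambda$ is $\mathrm{Spec}\,A_\lambda$. The generator is the extremal vector of $V_\lambda$ that does not vanish at the unique flag preserved by the principal nilpotent element. This gives the stated degree. The exponent $\langle\lambda,2\varrho^\vee\rangle$ is $\delta(\lambda)$ for $G$. For the weight $a$ of $Sp$ it is $\frac12\delta(a,0,-a)-|a|$.

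A regular diagonal matrix preserves one flag for each weight in $W\lambda$. The torus weights separate the corresponding summands, and $A_\lambda$ acts on each of them by functions of the matrix. This gives the remaining statements.

**(M5)** *The modules $M_\lambda\otimes_{A_\lambda}B$ and $M_a\otimes_BM_a$ of section 3 are the sections of the line bundle on $\widetilde{\mathfrak{sl}(n)}_\lambda\times_{\mathrm{Spec}A_\lambda}\mathrm{Spec}\,B$ and on $\widetilde{\mathfrak k}_a\times_{\mathrm{Spec}B}\widetilde{\mathfrak k}_a$ respectively. Their local cohomology along the non-regular locus vanishes in degrees $0$ and $1$.*

The first statement follows from (M1) by base change, which also shows that there is no higher cohomology. Both varieties are cut out of smooth ones by regular sequences, so they are Cohen–Macaulay.

They are also flat over $\mathrm{Spec}\,B$. The generic fibre consists of regular elements, and regular elements are dense in every fibre. The non-regular locus therefore has codimension at least two, which gives the vanishing.

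The same vanishing holds for $L_\lambda$ with respect to its last two punctures, since $M_\lambda$ is free over $A_\lambda$.

### A.3 Gluing two flux modules

For modules $M$ and $M'$ of $G$, define
$$
M\circ M'=\big(M\otimes M'\otimes\Lambda^\bullet\mathfrak{sl}(n)\big)^G .
$$
The differential is the Koszul differential of $\mu-\mu'^{\,T}$, and $h\in G$ acts on $M'$ as $(h^T)^{-1}$. This is the gluing along an ordinary tube, in the convention in which all three punctures of $T_n$ carry the same weight.

For a tube with a twist line, we first apply charge conjugation $\mu'\mapsto-\mu'^{\,T}$ to $M'$. This replaces $M_\nu$ by $M_{\nu^*}$, and reverses the order and the signs of the eigenvalues.

**(M6)** *The complex $M_\lambda\circ M_\nu$ is acyclic unless $\lambda=\nu$. For $\lambda=\nu$ its homology is $A_\lambda$, in homological degree zero, and both copies of $A_\lambda$ act by multiplication.*

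The complex $(\mathbb C[\mathfrak{sl}(n)]\otimes V_\eta)\circ M_\nu$ is a resolution of $\mathrm{Hom}_G(V_\eta,M_\nu)$. By (M2) and (M3), $M_\lambda\circ M_\nu$ is therefore acyclic unless $\nu\le\lambda$. By symmetry it is also acyclic unless $\lambda\le\nu$. For $\lambda=\nu$ only $\eta=\lambda$ contributes, and the homology is free of rank one over the second copy of $A_\lambda$.

To compare the two actions, evaluate both factors at the same diagonal matrix and at the standard flag. This defines a map from the homology to $\mathbb C[\mathfrak t]$, under which both actions become multiplication. It sends the generator, which is the invariant pairing of the two copies of $V_\lambda$, to a non-zero constant. The map is therefore injective, and the two actions agree.
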